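# Steepness and spectrum of a shallow-water wave of arbitrary amplitude

Claude

*Autonomous unpublished manuscript*

The deformation of an initially sinusoidal Riemann wave in shallow water is considered for all amplitudes up to the full depth. Its Fourier harmonics and steepness are found exactly, and the relation between them is proved to be one-to-one. The decay rate of the spectrum changes its law at a definite moment before breaking. The limiting spectrum passes from $n^{-4/3}$ to $n^{-5/3}$ as the trough approaches the bottom.

## Крутизна и спектр волны произвольной амплитуды на мелкой воде

Для первоначально синусоидальной волны Римана любой амплитуды получены точные выражения для гармоник и крутизны и доказана взаимная однозначность связи между ними. Найдены равномерные асимптотики спектра и описан переход от закона $n^{-4/3}$ к закону $n^{-5/3}$ при приближении впадины ко дну.

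A long wave running over a flat bottom steepens until its front becomes vertical, and meanwhile passes energy to its overtones (Stoker, 1957). The distance that a tsunami has travelled is often unknown, so it is useful to obtain the spectrum from the steepness $s$ of the front. Didenkulova et al. (2006) did this for a wave that starts as $a\sin kx$, with $a$ small compared with the depth $h$. From the Bessel–Fubini solution (Fubini, 1935) they obtained the harmonic amplitudes

$$A_n^0=\frac{2a}{n\beta}J_n(n\beta),\qquad \beta=\frac tT=1-\frac{s_0}{s},\tag{1}$$

where $T$ is the breaking time and $s_0=ak$. For finite $a/h$ they left the Fourier integral unevaluated, as did Zahibo et al. (2008) in the wavemaker problem. Other work has concentrated on the spectral tail near breaking. For generic profiles it decays as $n^{-4/3}$ (Fournier and Frisch, 1983; Pelinovsky et al., 2013; Gallone et al., 2022), and the stationary phase method expresses it through the Airy function (Chefranov and Chefranov, 2021). These local results do not give the low harmonics or the earlier evolution. They also require a smooth characteristic speed, which is lost when the trough touches the bottom. Here the problem is solved exactly for all $0<a\le h$ and $0<t\le T$.

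The elevation $\eta$ and the flow velocity $u$ obey

$$u_t+uu_x+g\eta_x=0,\qquad \eta_t+[(h+\eta)u]_x=0 .$$

In a wave moving to the right, $u=2\sqrt{g(h+\eta)}-2c_0$ with $c_0=\sqrt{gh}$, and

$$\eta=a\sin kx_0,\qquad x=x_0+\left[3\sqrt{g(h+\eta)}-2c_0\right]t .\tag{2}$$

We measure the amplitude by a parameter $\mu\in(0,1]$ and introduce two phases:

$$\frac ah=\frac{2\mu}{1+\mu^2},\qquad \theta=-kx_0-\frac\pi2,\qquad \phi=-k(x+2c_0t)-\frac\pi2 .\tag{3}$$

Then $1+\eta/h=r^2/(1+\mu^2)$, where $r=|\mu-e^{i\theta}|$. The square root in the wave speed is therefore the distance from a fixed point to a point on a circle, and this makes an exact solution possible. Solution (2) becomes

$$\eta=-a\cos\theta,\qquad \phi=\theta-\frac\beta\mu\,r(\theta),\qquad \beta=\frac tT,\qquad T=\frac{\sqrt{1+\mu^2}}{3\mu kc_0}.\tag{4}$$

For $\mu<1$ we also use the angle $\psi$ defined by $re^{i\psi}=i(\mu-e^{i\theta})$. It goes once round the circle together with $\theta$, and

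$$\sin\theta=r\cos\psi,\qquad r=\mu\sin\psi+w,\qquad w=\sqrt{1-\mu^2\cos^2\psi},$$

$$\frac{dr}{d\theta}=\mu\cos\psi,\qquad \frac{d\theta}{d\psi}=\frac rw,\qquad \frac{d\phi}{d\theta}=1-\beta\cos\psi .\tag{5}$$

The last equality confirms that $T$ is the breaking time.

We begin with the steepness $s=\max|\eta_x|$. By (4), $\eta_x=-s_0\sin\theta/(1-\beta\sin\theta/r)$, so the maximum lies on the front face $0<\theta<\pi$. There, with $p=\cos\theta$,

$$\frac{s_0}{|\eta_x|}=E(p)=\frac1{\sqrt{1-p^2}}-\frac\beta r,\qquad E'(p)=\frac{\mu}{r^3}\,[b(p)-\beta],\qquad b(p)=\frac{p\,r^3}{\mu(1-p^2)^{3/2}} .$$

Put $P=1-p^2$ and $d=\mu-p$, so that $r^2=P+d^2$. Then $b\le0$ for $p\le0$ and $b\ge1$ for $p\ge\mu$. In between,

$$p\,r^2P\,\frac{b'}{b}=P(P+d^2)-3pd\,(P-pd)\ge\frac{P^2}4>0 .$$

Hence $b$ increases from 0 to 1 on $(0,\mu)$, and for $\beta<1$ the function $E$ has a single minimum, at $b(p)=\beta$. This gives *the exact relation between time and steepness*:

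$$\beta=\frac p\mu\left(\frac{1+\mu^2-2\mu p}{1-p^2}\right)^{3/2},\qquad \frac{s_0}{s}=\frac{(\mu-p)(1-\mu p)}{\mu\,(1-p^2)^{3/2}},\qquad 0\le p<\mu .\tag{6}$$

Since $E$ decreases with $\beta$, the steepness increases strictly from $s_0$ to infinity, and (6) defines a function $\beta(s)$. The law $\beta=1-s_0/s$ in (1) is its limit as $\mu\to0$. Near breaking, (6) gives

$$1-\beta\sim\sqrt{1-\mu^2}\;\frac{s_0}s\quad(a<h),\qquad 1-\beta\sim2\left(\frac{s_0}{s}\right)^2\quad(a=h).\tag{7}$$

We now turn to the spectrum. The mean level stays zero, so $\eta=\mathrm{Re}\sum_{n\ge1}C_ne^{-in\phi}$, and the amplitudes are $A_n=|C_n|$. An integration by parts gives

$$C_n=\frac{ia}{\pi n}\int_{-\pi}^{\pi}\sin\theta\;e^{in\phi(\theta)}\,d\theta .\tag{8}$$

Let $Y=n\beta$, $X=Y/\mu$ and $\rho=Xr=|X-Ye^{i\theta}|$. Then $n\phi=n\theta-\rho$ and $XY\sin\theta\,d\theta=\rho\,d\rho$. Since $\rho e^{-i\rho}$ is the derivative of $(1+i\rho)e^{-i\rho}$, a second integration by parts yields

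$$C_n=\frac{a}{\pi XY}\int_{-\pi}^{\pi}(1+i\rho)e^{-i\rho}\,e^{in\theta}\,d\theta .\tag{9}$$

Integrals of this kind describe the field of a ring source, where other series for them are known (Conway and Cohl, 2010).

Write $H_\nu$ for the Hankel function $H^{(2)}_\nu$. Then $(1+i\rho)e^{-i\rho}=-\sqrt{\pi/2}\,\rho^{3/2}H_{-3/2}(\rho)$. For $Y<X$, Graf's addition theorem (Olver et al., 2010, eq. 10.23.7) can be written as

$$\rho^{-\nu}H_\nu(\rho)=(X-Ye^{-i\theta})^{-\nu}\sum_{l=-\infty}^{\infty}H_{\nu+l}(X)J_l(Y)\,e^{il\theta}.$$

We take $\nu=-3/2$ and expand the prefactor by the binomial theorem. Both series converge absolutely. Because $\rho$ is even in $\theta$, the integral in (9) selects the coefficient of $e^{in\theta}$. We obtain *the exact spectrum for all $n\ge1$, $0<a\le h$ and $0<t\le T$*:

$$\boxed{\;C_n=-\frac{2a}{n\beta}\sum_{m=0}^{\infty}\binom{3/2}{m}(-\mu)^m\,J_{n+m}(n\beta)\;\mathcal H_{n+m-3/2}\!\left(\frac{n\beta}{\mu}\right).\;}\tag{10}$$

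Here the functions $\mathcal H_\nu(X)=\sqrt{\pi X/2}\,H_\nu(X)$ are elementary:

$$\mathcal H_{-1/2}=e^{-iX},\qquad \mathcal H_{1/2}=ie^{-iX},\qquad \mathcal H_{\nu+1}=\frac{2\nu}{X}\mathcal H_\nu-\mathcal H_{\nu-1}.$$

The case $\mu=1$ requires a passage to the limit. For $|\nu|\ge1/2$, $|\mathcal H_\nu(X)|$ does not increase with $X$ (Watson, 1944, §13.74). Also $J_N(Y)H_{N-3/2}(Y)=O(N^{-5/2})$ as $N\to\infty$. At fixed $n$ and $\beta$ the terms of (10) are therefore $O(m^{-5})$ uniformly in $\mu\le1$, and both sides are continuous at $\mu=1$.

For fixed $\mu$ the terms decay as $\mu^{2m}m^{-5}$. As $\mu\to0$ only the first term survives, $|\mathcal H|\to1$, and (1) is recovered. Together, (6) and (10) express every harmonic through the steepness with no approximation.

The relation can also be inverted: *at every amplitude, $A_1$ strictly decreases and $A_2$ strictly increases with $s$*. Thus, for known $a/h$, the ratio $A_2/A_1$ determines the steepness. To prove this, put $q=(r-1)/\mu\in[-1,1]$ and write (8) as

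$$A_n=\frac{2a}{\pi n}\left|\int_0^\pi\sin\theta\,\sin n\theta\;e^{-iYq}\,d\theta\right|.$$

For $n=1$, the square of this expression is a double integral of $\cos[\beta(q-q')]$ with a positive weight. It decreases with $\beta$ because $|q-q'|\le2<\pi$.

For $n=2$, integration by parts gives $A_2=\text{const}\cdot Y|f(Y)|$, where $f$ is the characteristic function of the probability density

$$\varpi(q)\propto\sin^3\theta\propto(1-q^2)^{3/2}\left[(r+1+\mu)(r+1-\mu)\right]^{3/2}.$$

We claim that its variance $\sigma^2$ is at most $1/6$. Choose $c$ so that the density $\varpi_c\propto(1-q^2)^{3/2}e^{cq}$ has the same mean as $\varpi$. Since $\ln(\varpi/\varpi_c)$ is concave, $\varpi>\varpi_c$ only on an interval $(q_1,q_2)$. Hence $\int(q-q_1)(q-q_2)(\varpi-\varpi_c)\,dq\le0$, and $\sigma^2$ does not exceed the variance of $\varpi_c$. The normalizing integral of $\varpi_c$ is proportional to $I_2(c)/c^2$. The product formula over the positive zeros $j_l$ of $J_2$ then gives

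$$\sigma^2\le\frac{d^2}{dc^2}\ln\frac{I_2(c)}{c^2}=\sum_l\frac{2(j_l^2-c^2)}{(j_l^2+c^2)^2}\le\sum_l\frac2{j_l^2}=\frac16 .$$

Centring $q$ does not change $|f|$, and afterwards $|f|\ge1-Y^2\sigma^2/2$ and $|f'|\le Y\sigma^2$. Therefore $(Y|f|)'\ge1-\tfrac32Y^2\sigma^2>0$ for $Y=2\beta<2$, as required.

An explicit inversion is provided by the mean square slope. By Parseval's identity and (5),

$$\sum n^2A_n^2=\frac{a^2}{\pi}\int_{-\pi}^{\pi}\frac{r^3\cos^2\psi}{w\,(1-\beta\cos\psi)}\,d\psi .$$

The even part of $r^3/w$ is $1-\mu^2+4\mu^2\sin^2\psi$, so the integral is elementary:

$$\sum_{n\ge1}n^2A_n^2=2a^2\left[\frac{1-\mu^2}{\gamma(1+\gamma)}+\frac{2\mu^2}{(1+\gamma)^2}\right],\qquad\gamma=\sqrt{1-\beta^2}>0.\tag{11}$$

The case $\mu=1$ again follows by continuity. The right side is monotone in $\gamma$, so a measured spectrum fixes $\gamma$ through a cubic equation, and (6) then gives $s$.

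For high harmonics the series (10) can be summed. Let $\Lambda(y)=y+\sqrt{y^2-1}$, where the root of a negative number is taken on the positive imaginary axis. Then $|\Lambda|$ is nondecreasing and $|\Lambda(y)|\ge\max(1,y)$.

We use Olver's large-order expansions of $J_\nu$, $H_\nu$ and their derivatives, which are uniform for $0<x/\nu<\infty$ (Olver et al., 2010, §10.20). The Airy functions in them are taken on rays that contain no zeros when $x\le\nu$ (for $J$) or $x>0$ (for $H$). On these rays $\mathrm{Ai}'(\tau)/\mathrm{Ai}(\tau)=-\sqrt\tau+O(1)$. It follows that, uniformly in $x$,

$$\frac{J_{\nu-1}(x)}{J_\nu(x)}=\frac\nu x+\frac{J_\nu'}{J_\nu}=\Lambda\!\left(\frac\nu x\right)\left[1+O(\nu^{-1/3})\right],\qquad 0<x\le\nu,$$

$$\frac{H_{\nu+1}(x)}{H_\nu(x)}=\frac\nu x-\frac{H_\nu'}{H_\nu}=\Lambda\!\left(\frac\nu x\right)\left[1+O(\nu^{-1/3})\right],\qquad x>0 .$$

Directly from its definition, $\Lambda(y+\varepsilon y)=\Lambda(y)[1+O(|\varepsilon|^{1/2})]$ uniformly for $y>0$ and $|\varepsilon|\le1$.

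After division by its first term, the sum in (10) is $\sum_m\binom{3/2}{m}(-1)^mz_0\cdots z_{m-1}$, where, uniformly in $l$,

$$z_l=\mu\,\frac{J_{n+l+1}(Y)}{J_{n+l}(Y)}\,\frac{H_{n+l-1/2}(X)}{H_{n+l-3/2}(X)}=\mu\,\frac{\Lambda((n+l)/X)}{\Lambda((n+l)/Y)}\left[1+O(n^{-1/3})\right].$$

Since $X\ge Y$, the quotient of the two $\Lambda$'s has modulus at most one. Put

$$z=\mu\frac{\Lambda(n/X)}{\Lambda(n/Y)}=\mu\,\frac{\mu+\sqrt{\mu^2-\beta^2}}{1+\sqrt{1-\beta^2}},\qquad |z|\le\mu .\tag{12}$$

Then $|z_l-z|\le C\mu n^{-1/3}\sqrt{l+1}$. For $l\le n$ this follows from the estimate for $\Lambda$, and for $l>n$ from $|z_l|,|z|=O(\mu)$.

Suppose $\mu\le\mu_0<1$. For large $n$ all $|z_l|\le\mu_1=(1+\mu_0)/2$, so

$$|z_0\cdots z_{m-1}-z^m|\le C\mu n^{-1/3}m^{3/2}\mu_1^{m-1}.$$

We sum over $m$ and use $|1-z|\ge1-\mu_0$. *For every $\mu_0<1$ and all large $n$, uniformly in $\mu\le\mu_0$ and $0<t\le T$,*

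$$\boxed{\;A_n=A_n^0\;\left|\mathcal H_{n-3/2}\!\left(\frac{n\beta}\mu\right)\right|\;|1-z|^{3/2}\left[1+O(\mu n^{-1/3})\right],\;}\tag{13}$$

where $A_n^0$ is evaluated at the exact $\beta(s)$ of (6). The error is relative, so (13) holds even where the harmonics are exponentially small.

Formula (13) reveals two stages of the evolution. Let $D(\beta)=\operatorname{arccosh}(1/\beta)-\sqrt{1-\beta^2}$. This is the exponential decay rate of (1), that is, the width of the analyticity strip in the sense of Sulem et al. (1983). Debye's asymptotics for $J$ and $H$ give, for $a<h$,

$$-\lim_{n\to\infty}\frac{\ln A_n}{n}=\begin{cases}D(\beta)-D(\beta/\mu),&0<t<\mu T,\\[2pt] D(\beta),&\mu T\le t\le T.\end{cases}\tag{14}$$

In the first stage the high harmonics are exponentially larger than (1) predicts. As $t\to0$ the rate tends to $\ln(1/\mu)$, whereas $D(\beta)$ tends to infinity.

In the second stage the rate, as a function of $t/T$, is exactly independent of the amplitude. Moreover, for $\beta\ge\mu$ expression (12) gives $|1-z|^2=1-\mu^2$. Hence

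$$\lim_{n\to\infty}\frac{A_n}{A_n^0}=\frac{(1-\mu^2)^{3/4}}{(1-\mu^2/\beta^2)^{1/4}},\qquad \mu<\beta\le1 .\tag{15}$$

At breaking this factor equals $\sqrt{1-\mu^2}$. It vanishes when $a=h$, so waves with a nearly dry trough need separate treatment.

If $a=h$ and $0<\beta<1$, then $\phi\approx(1\mp\beta)\theta$ on the two sides of the dry point. The elevation is continuously differentiable and piecewise smooth, and $\eta_{\phi\phi}$ jumps there by $a[(1-\beta)^{-2}-(1+\beta)^{-2}]$. The spectrum is therefore algebraic from the start:

$$A_n=\frac{4a\beta}{\pi(1-\beta^2)^2\,n^3}+O(n^{-4}).\tag{16}$$

To describe the approach to breaking at all amplitudes simultaneously, we introduce

$$\lambda=n^{2/3}\,\frac{1-\mu^2}{\mu^2},\qquad \xi=n^{2/3}(1-\beta),$$

$$\Psi(\lambda,\xi)=\int_0^\infty v\,e^{i\Theta(v)}\,dv,\qquad \Theta=\frac{v^3}{24}+\left(\xi-\frac\lambda4\right)v-\frac{\lambda^2}{8v}.\tag{17}$$

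*For all $0<a\le h$, $0<t\le T$ and $n\ge16$, with an absolute constant in the remainder,*

$$\boxed{\;A_n=\frac{a\mu}{\pi n^{5/3}}\left[\,|\Psi(\lambda,\xi)|+O\!\left(n^{-1/12}\sqrt{1+\lambda}\right)\right].\;}\tag{18}$$

For the proof, let $\mu<1$ and split the integral in (8) at $|\psi|=\psi_0=\arcsin n^{-1/4}$. In the central part put $y=n^{1/3}\sin\psi$, so that $|y|\le L=n^{1/12}$, and let $v=y+\sqrt{y^2+\lambda}$. By (5), $r=\mu n^{-1/3}v$ exactly, and

$$\sin\theta\,d\theta=\mu n^{-2/3}v\,dv,\qquad n\,d\phi=n^{2/3}(\sec\psi-\beta)\,dv=\left[\xi+\frac{y^2}2+O(n^{-2/3}y^4)\right]dv .$$

We have $\Theta'(v)=\xi+y^2/2$ and $0<dv/dy\le2$. Hence $n\phi$ differs from $\Theta$ by a real constant and a term $O(n^{-2/3}L^5)$. On this interval $\int v\,dv=2L\sqrt{L^2+\lambda}$. Replacing the phase by $\Theta$ thus costs $O(n^{-2/3}L^7\sqrt{1+\lambda})$, in units of $\mu n^{-2/3}$.

The outer part is $\int Ge^{in\phi}d\phi$ with $G=r\cos\psi/(1-\beta\cos\psi)$. For $|\psi|\le\pi$ we have

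$$r\le\sqrt{1-\mu^2}+2\mu|\psi|,\qquad |dr/d\psi|\le2\mu,\qquad 1-\beta\cos\psi\ge\psi^2/\pi^2 .$$

Consequently

$$|G|+\left|\psi\,\frac{dG}{d\psi}\right|\le C\,\frac{\sqrt{1-\mu^2}+\mu|\psi|}{\psi^2}.$$

One integration by parts bounds the outer part by $C(\sqrt\lambda/L^2+1/L)$, in the same units. The same argument, with $v/(\xi+y^2/2)$ in place of $G$, gives this bound for the part $|y|>L$ of (17), for any $L\ge1$. In particular, $\Psi$ converges and is continuous up to $\lambda=0$. With $L=n^{1/12}$ all the errors are $O(n^{-1/12}\sqrt{1+\lambda})$. This proves (18), the case $\mu=1$ following by continuity.

As $\lambda\to\infty$, both $v/\sqrt\lambda$ and $dv/dy$ tend to one on bounded intervals of $y$. With the tail bound just obtained, this gives the first of the two values below. The second is a gamma integral.

$$\lim_{\lambda\to\infty}\frac{|\Psi(\lambda,\xi)|}{\sqrt\lambda}=2^{4/3}\pi\,\mathrm{Ai}(2^{1/3}\xi),\qquad |\Psi(0,0)|=4\cdot3^{-1/3}\,\Gamma(2/3).\tag{19}$$

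The known Airy law is therefore one limit of (18).

To turn (18) into a relative estimate at breaking, we must show that $\Psi(\lambda,0)\ne0$ for $\lambda>0$. With $v=\sqrt\lambda\,\zeta$ the phase is $NF(\zeta)$, where

$$N=\lambda^{3/2}/8,\qquad F=\zeta^3/3-2\zeta-1/\zeta,\qquad F'=(\zeta-1/\zeta)^2 .$$

Let $\zeta_+(\tau)$ and $\zeta_-(\tau)$ be the curves $F=-8/3+i\tau$, $\tau>0$, that leave $\zeta=1$ at the angles $\pi/6$ and $5\pi/6$. They stay in the first quadrant, because $F$ is real on the real axis and imaginary on the imaginary axis. Two further barriers confine them. On the unit circle, and on the hyperbola $\mathrm{Re}\,\zeta^2=1$, with $\chi=\mathrm{Re}\,\zeta$, we have respectively

$$\mathrm{Re}\,F=\tfrac43\chi^3-4\chi>-\tfrac83\quad(0\le\chi<1),$$

$$\mathrm{Re}\,F=-\chi-\tfrac23\chi^3-\frac{\chi}{2\chi^2-1}<-\tfrac83\quad(\chi>1).$$

Both inequalities hold because the functions decrease on the stated ranges and equal $-8/3$ at $\chi=1$. Thus $|\zeta_-|<1$ and $\mathrm{Re}\,\zeta_+^2>1$, so that $\zeta_-\to0$ and $\zeta_+\to\infty e^{i\pi/6}$.

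The contour can be moved onto these curves. Indeed, the exponential is bounded near zero in the first quadrant, and Jordan's estimate applies at infinity. An integration by parts then gives

$$|\Psi(\lambda,0)|=\frac{\lambda N}{2}\left|\int_0^\infty e^{-N\tau}\,(\zeta_+^2-\zeta_-^2)\,d\tau\right|>0,$$

since the integrand has a positive real part.

By continuity and (19), $|\Psi(\lambda,0)|/\sqrt{1+\lambda}$ lies between two positive constants. *The limiting spectrum is therefore, uniformly in $0<a\le h$,*

$$\overline A_n=\frac{a\mu}{\pi n^{5/3}}\,|\Psi(\lambda,0)|\left[1+O(n^{-1/12})\right].\tag{20}$$

With $n_*=\mu^3(1-\mu^2)^{-3/2}$, its two ranges for large $n$ are

$$\overline A_n\sim\begin{cases}2^{4/3}\mathrm{Ai}(0)\,a\sqrt{1-\mu^2}\;n^{-4/3},&n\gg n_*,\\[6pt] \dfrac{4\,\Gamma(2/3)}{3^{1/3}\pi}\,a\,n^{-5/3},&n\ll n_* .\end{cases}\tag{21}$$

As $a\to h$, the crossover number $n_*$ grows like $(1-a/h)^{-3/4}$, and at $a=h$ the law $n^{-4/3}$ disappears. The exponent $5/3$ agrees with the $x^{2/3}$ cusp found by Camassa et al. (2019) for simple waves next to a dry point. A high harmonic is close to its limiting value once $\xi$ is small. By (7), this requires $s/s_0\gg n^{2/3}$ at fixed $a<h$, but only $s/s_0\gg n^{1/3}$ at $a=h$.

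Thus the steepness determines the spectrum of an initially sinusoidal wave at every amplitude, through the exact formulas (6) and (10), and the first two harmonics determine the steepness in return. The limiting spectrum depends on $a/h$, and (20) gives this dependence over the whole range. These results belong to the nondispersive initial-value problem before breaking. Monotonicity of the individual harmonics with $n\ge3$ is not proved here, and the error exponents in (13) and (18) are not claimed to be optimal.
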